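\documentclass[a4paper,UKenglish,numberwithinsect]{lipics-v2021}
\nolinenumbers
\hideLIPIcs

\newcommand{\cO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\val}{\mathsf{val}}
\newcommand{\enc}{\mathsf{enc}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Best}{\mathsf{Best}}
\newcommand{\Greater}{\mathsf{Greater}}
\newcommand{\Eval}{\mathsf{Eval}}
\newcommand{\LogDCFL}{\mathsf{LogDCFL}}
\newcommand{\AC}{\mathsf{AC}}

\title{On the space complexity of evaluating max-plus expressions}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}
\maketitle

\begin{abstract}
It is shown that an expression over the max-plus semiring with binary encoded
constants can be evaluated deterministically in space
$\cO(\log^{3/2} n/\sqrt{\log\log n})$, and that the corresponding threshold
problem belongs to $\LogDCFL$. The standard upper bound is $\AC^1$, which gives
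space $\cO(\log^2 n)$. Both results extend to all MSO optimization problems with
binary weights on structures of bounded tree-width. Shortest paths with binary
weights in layered graphs of width $w$ can be computed in space
$\cO(\log n\,(\log w+\sqrt{\log n\log\log n}))$. Whether logarithmic space
suffices for max-plus expressions remains open.
\end{abstract}

\section{Introduction}

\subparagraph{Max-plus expressions.}
A \emph{max-plus expression} is a term such as $\max(3+4,5)+2$, built from
integer constants with the operations $\max$ and $+$. Many dynamic programs on
trees and series-parallel graphs amount to evaluating such an expression.

If the constants are written in unary, then the value can be computed in
logspace \cite{JT06}. One replaces a constant $c$ by $x^c$ for a large integer
$x$ and evaluates the resulting expression over $(\mathbb{N},+,\times)$, which
is possible in logspace \cite{BC92,BCGR92,CDL01}. For binary constants this
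produces numbers of exponential length. In their study of tree evaluation
problems, Ganardi and Lohrey \cite[Section~5]{GL26} pose the complexity of the
binary case as an open problem.

The standard approach is to balance the expression \cite{Brent74,GL19} and to
implement each level by a circuit of constant depth. This gives the upper bound
$\AC^1$ and hence space $\cO(\log^2 n)$. We know of no published improvement of
either bound. The situation is the same for shortest paths with binary weights,
where the question of improving on $\AC^1$ goes back to Cook \cite{Cook85}.

\subparagraph{Contributions.}
Our main result is that max-plus expressions with binary constants can be
evaluated in space $\cO(\log^{3/2}n/\sqrt{\log\log n})$. We also show that
comparing the value with a given threshold is in $\LogDCFL$, a subclass of
$\AC^1$. In Section~\ref{sec-opt} both results are transferred to the
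optimization version of Courcelle's theorem with binary weights. They apply, for
instance, to maximum weight independent sets in trees and to shortest paths in
graphs of bounded tree-width. We do not obtain a logspace algorithm, and we do
not improve the upper bound for shortest paths in general graphs.

Here is an outline of the main proof. To evaluate a $\max$-node, one has to find
the sign of the difference of two long numbers. After division by a suitable
small prime, the leading digit of this difference can be located by a search
that only inspects short windows of digits. But a position has $\Theta(\log n)$
bits, and there is one pending search on every level of the recursion.

We therefore split the position into about $\sqrt{\log n}$ blocks of about
$\sqrt{\log n}$ bits. Every block is a polynomial function of the earlier
blocks, and such a system of equations can be solved in registers that are
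shared by all levels. The obstacle is that carries increase the degree of these
polynomials by a factor on every level of the expression. We overcome it by
summing explicitly over \emph{one block per level}, starting with the block that
was found last. Then block $j$ has degree $(\log n)^{\cO(j-a)}$ in block $a$.
Degrees that grow at this rate cost no more than the composition of the
equations does anyway.

\subparagraph{Broader context: tree evaluation with large values.}
Cook and Mertz \cite{CM24} evaluate a complete binary tree with arbitrary
operations on values of $\cO(\log n)$ bits in space $\cO(\log n\log\log n)$.
Their algorithm builds on register programs \cite{BC92} and catalytic
computation \cite{BCKLS14}, and it underlies Williams' simulation of time in
square-root space \cite{Williams25}. It does not apply directly to our problem,
where a single value can have $\Omega(n)$ bits. We take from it the idea of
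evaluating a polynomial by interpolation along a line whose direction is the
unknown content of a register; see also \cite{Goldreich25,HPR26}.

Three further ingredients have well-known ancestors. Comparing large weighted
sums by means of residues modulo small primes, and the combination with binary
search, come from work on threshold gates \cite{GHR92,Nisan93,Viola15}. Our
treatment of carries is a form of redundant digit arithmetic
\cite{Avizienis61}. Lowering a degree by interpolating in a few variables at a
time is Shen's linearization \cite{Shen92}. What we add is the formulation of
the search as a polynomial system with geometrically growing degrees
(Lemma~\ref{lem-system}) and a space-efficient way of solving such systems
(Lemma~\ref{lem-triangular}).

\section{Preliminaries}

Logarithms have base $2$, and $[m]=\{0,\ldots,m-1\}$. For a real number $x$, we
write $\|x\|$ for its distance to the nearest integer. The input length $n$ is
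always assumed to be sufficiently large.

\subsection{Expressions and circuits}

A \emph{(max-plus) circuit} is a directed acyclic graph of \emph{gates} with a
distinguished output gate. An \emph{input gate} is labelled with a binary
encoded integer or with $-\infty$, which is its value. An \emph{inner gate} $v$
carries a non-empty list of \emph{terms}. A term is a non-empty list of gates,
which are called children of $v$. The value of a term is the sum of the values
of its entries, and $\val(v)$ is the largest value of a term of $v$. The
\emph{height} of a gate is the length of a longest path to an input gate, and
the \emph{depth} of the circuit is the largest height. A circuit is
\emph{binary} if every inner gate has the form $x+y$ or $\max(x,y)$. An
expression is a binary circuit that is a tree.

If we unfold a gate into a tree and keep one term at every inner node, we obtain
a \emph{parse tree}. The value of the gate is the largest sum of leaf labels of
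a parse tree. Suppose that the description of the circuit has length at most
$n$. The number of leaves of a parse tree is at most the product, over all inner
gates, of the largest term length, and hence at most $2^n$. So all finite values
of gates and terms have absolute value less than $2^{2n}$.

In particular, we can replace $-\infty$ by $-2^{2n+2}$. This does not change
finite values, and the value $-\infty$ becomes a number below $-2^{2n}$. The
length grows polynomially. Hence our algorithms may assume that all input gates
carry integers.

\subsection{Computational complexity}

The class $\LogDCFL$ is the closure of the deterministic context-free languages
under logspace reductions. By \cite{Sudborough78}, it consists of the languages
accepted in polynomial time by deterministic logspace machines with an auxiliary
stack. It is contained in $\AC^1$. Its problems can also be solved in polynomial
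time and space $\cO(\log^2 n)$ simultaneously \cite{Cook79}. As usual, we
compose space-bounded algorithms by recomputing bits of intermediate results on
demand.

\subsection{Balancing}

The following result is the case of the semiring
$(\Z\cup\{-\infty\},\max,+)$ in the balancing theorem for semiring expressions.
The constants of the expression are treated as variables.

\begin{theorem}[\cite{GL19}]\label{thm-balance}
From an expression of length $n$ one can compute in logspace a binary circuit of
depth $\cO(\log n)$ with the same value.
\end{theorem}

\begin{lemma}\label{lem-group}
From a binary circuit of length $n$ and depth $\cO(\log n)$ one can compute in
logspace a circuit of depth $\cO(\log n/\log\log n)$ with the same gates and
values, in which every gate has at most $2^{\sqrt{\log n}}$ terms, each of
length at most $\sqrt{\log n}$.
\end{lemma}

\begin{proof}
Let $H=\lfloor\frac12\log\log n\rfloor$. For an inner gate $v$, let $T_v$ be the
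unfolding of $v$ cut off at depth $H$. It has at most $2^H\le\sqrt{\log n}$
leaves and fewer inner nodes. Every choice of one child for each $\max$-node of
$T_v$ determines a list of leaves of $T_v$. We take these lists as the new terms
of $v$. By distributivity, the value of $v$ is unchanged. A new child of $v$ is
either an input gate or its old height is smaller than that of $v$ by at least
$H$. This gives the bound on the depth.
\end{proof}

\section{Complexity of evaluating max-plus expressions}\label{sec-main}

In addition to computing the value, we consider the \emph{threshold problem}:
\begin{itemize}
\item Input: an expression or circuit $C$ and a binary encoded integer $\theta$.
\item Question: Is the value of $C$ at least $\theta$?
\end{itemize}
We prove the following two theorems.

\begin{theorem}\label{thm-main}
The value of a max-plus expression of length $n$ can be computed in space
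$\cO(\log^{3/2}n/\sqrt{\log\log n})$. The same holds for binary circuits of
depth $\cO(\log n)$.
\end{theorem}

\begin{theorem}\label{thm-dcfl}
The threshold problem for max-plus expressions, and for binary circuits of depth
$\cO(\log n)$, belongs to $\LogDCFL$.
\end{theorem}

Theorem~\ref{thm-main} follows from a more general statement.

\begin{theorem}\label{thm-general}
Consider a circuit of length at most $n$ and depth $h$, in which every gate has
at most $2^\kappa$ terms, each of length at most $\log n$. Its value can be
computed in space
\[
\cO\Big(h\,\big(\kappa+\sqrt{\log n\log\log n}\big)
 +\log^{3/2}n/\sqrt{\log\log n}\Big).
\]
\end{theorem}

We first explain how two long sums are compared. This already yields
Theorem~\ref{thm-dcfl}, whose proof serves as a warm-up for
Theorem~\ref{thm-general}.

\subsection{Comparing sums through short estimates}

We fix the following parameters. Let $k=\lceil\log n\rceil$ and $N=2n+1$. Let
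$K$ be the least power of two with $K\ge 4k$, let $Q=8K$, and let $L$ be minimal
with $K^L\ge n^6$. Then $K,Q,L\in\cO(k)$.

A prime $p$ is \emph{good} for an integer $y$ if it divides none of the non-zero
numbers among $\lfloor y/K^t+\frac12\rfloor$ for $t\ge0$.

\begin{lemma}\label{lem-primes}
Let $\mathcal{Y}$ be a set of at most $n^2$ integers of absolute value less than
$2^N$. More than half of the first $n^5$ primes are good for all
$y\in\mathcal{Y}$.
\end{lemma}

\begin{proof}
For each $y$ at most $N+1$ of the numbers in the definition are non-zero, and
each has at most $N$ prime divisors. This excludes only $\cO(n^4)$ primes.
\end{proof}

Fix one of the first $n^5$ primes $p$. Note that $p\le n^6\le K^L$. For
$y,t\in\Z$ we define the rational number
\[
\varphi_t(y)=y\,K^{L-t}/p .
\]
It is additive in $y$, and $\varphi_{t-1}(y)=K\varphi_t(y)$. A number $a\in[Q]$
is a \emph{$t$-estimate} of $y$ if $\|a/Q-\varphi_t(y)\|\le1/Q$. An estimate has
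only $\cO(\log k)$ bits. The next lemma shows that estimates can be added
without loss of precision.

For $a,a'\in[Q]$, let $U(a,a')$ be the number $u\in[KQ]$ with
$u\equiv a'\pmod Q$ that minimizes $\|u/(KQ)-a/Q\|$ (the least one in case of a
tie). For an integer $x$ with $|x|\le 2kKQ$, let
$R(x)=\lfloor x/K+\frac12\rfloor\bmod Q$.

\begin{lemma}\label{lem-add}
Let $y=\sum_{l=1}^s\varepsilon_ly_l$ with $s\le2k$ and
$\varepsilon_l\in\{-1,1\}$. If $a_l$ is a $t$-estimate and $a_l'$ is a
$(t-1)$-estimate of $y_l$ for every $l$, then
$R\big(\sum_l\varepsilon_lU(a_l,a_l')\big)$ is a $t$-estimate of $y$.
\end{lemma}

\begin{proof}
Fix $l$ and let $x=\varphi_t(y_l)$. We can write $Kx=a_l'/Q+j+\eta$ with
$j\in\Z$ and $|\eta|\le1/Q$. Then $u=(a_l'+jQ)\bmod KQ$ satisfies
$\|u/(KQ)-x\|\le1/(KQ)$. Hence $\|u/(KQ)-a_l/Q\|\le2/Q=1/(4K)$. Modulo $1$, the
fractions $u'/(KQ)$ with $u'\equiv a'_l\pmod Q$ are spaced $1/K$ apart.
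Therefore $u=U(a_l,a_l')$.

It follows that $\sum_l\varepsilon_lU(a_l,a_l')/(KQ)$ agrees with
$\varphi_t(y)$ modulo $1$ up to an error of $2k/(KQ)\le1/(2Q)$. The rounding in
$R$ adds an error of at most $1/(2Q)$.
\end{proof}

Suppose that a number $D(t)\in[Q]$ is given for every $t\geq 0$. We call the
position $t$ \emph{quiet} if $D(t),D(t+1),\ldots,D(t+L)\in\{0,1,Q-1\}$.

\begin{lemma}\label{lem-sign}
Let $|y|<2^N$, let $p$ be good for $y$, and let $D(t)$ be a $t$-estimate of $y$
for all $t\ge0$.
\begin{enumerate}[(i)]
\item If $t$ is quiet then $t+1$ is quiet. Every $t\ge N+L+2$ is quiet.
\item Let $t^*$ be the largest position that is not quiet, or $0$ if there is
none. Then $y>0$ if and only if $2\le D(t^*)<Q/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We write $\varphi_t$ for $\varphi_t(y)$ and first show
\begin{equation}\label{eq-quiet}
|\varphi_t|<1/Q\ \Longrightarrow\ t\text{ is quiet}\ \Longrightarrow\
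|\varphi_t|\le2/Q .
\end{equation}
If $|\varphi_t|<1/Q$, then $\|D(t')/Q\|<2/Q$ for all $t'\ge t$, so $t$ is quiet.

Now let $t$ be quiet. Then $\|\varphi_{t+i}\|\le2/Q$ for $0\le i\le L$. Write
$\varphi_{t+L}=j+\eta$ with $j\in\Z$ and $|\eta|\le2/Q$, so that
$\varphi_{t+L-i}=K^ij+K^i\eta$. If $i<L$ and $|K^i\eta|\le2/Q$, then
$|K^{i+1}\eta|\le1/4$, and hence
$|K^{i+1}\eta|=\|\varphi_{t+L-i-1}\|\le2/Q$. By induction we get
$|K^L\eta|\le2/Q$. Since $y/K^t=p\varphi_{t+L}=pj+p\eta$ and $p\le K^L$, the
integer nearest to $y/K^t$ is $pj$. As $p$ is good, we must have $j=0$. Thus
$|\varphi_t|=|K^L\eta|\le2/Q$, which proves \eqref{eq-quiet}.

Statement (i) follows from \eqref{eq-quiet}, because $K>2$ and because
$|\varphi_t|\le K^{-2}<1/Q$ for $t\ge N+L+2$.

For (ii), suppose first that $y=0$. Then all positions are quiet, and
$D(0)\in\{0,1,Q-1\}$. If $y\ne0$, then $|\varphi_0|\ge1$, so position $0$ is not
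quiet. Hence $t^*$ is not quiet, whereas $t^*+1$ is quiet. This gives
$D(t^*)\notin\{0,1,Q-1\}$ and $|\varphi_{t^*}|\le2K/Q=1/4$. Choose an integer
$d\equiv D(t^*)\pmod Q$ with $|d-Q\varphi_{t^*}|\le1$. Then
$2\le|d|\le Q/4+1<Q/2$, so $d$ has the same sign as $y$. This proves (ii).
\end{proof}

Consider now a circuit with terms of length at most $k$, and suppose that one
term has been \emph{selected} at every inner gate. We define numbers
$E_w(t)\in[Q]$ for all gates $w$ and all $t\in\Z$. For an input gate with value
$y$, let
\[
E_w(t)=\operatorname{sgn}(y)\,\lfloor Q\,|\varphi_t(y)|\rfloor\bmod Q .
\]
Up to the sign, this is a block of consecutive bits in the binary expansion of
$|y|/p$. For $|t|\le2^{\cO(k)}$ it can be computed in space $\cO(k)$ by long
division. For an inner gate with the selected term $(w_1,\ldots,w_s)$, let
\begin{equation}\label{eq-E}
E_w(t)=R\Big(\sum_{l=1}^sU\big(E_{w_l}(t),E_{w_l}(t-1)\big)\Big).
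\end{equation}
Similarly, for a signed sum $y=\sum_{l=1}^s\varepsilon_l\val(w_l)$ with
$s\le2k$, let
\begin{equation}\label{eq-D}
D(t)=R\Big(\sum_{l=1}^s\varepsilon_l\,U\big(E_{w_l}(t),E_{w_l}(t-1)\big)\Big).
\end{equation}
Suppose that the selected terms have maximal value at the gates $w_l$ and at all
gates below them. Then Lemma~\ref{lem-add} and induction on the height show that
$D(t)$ is a $t$-estimate of $y$.

\begin{proof}[Proof of Theorem~\ref{thm-dcfl}]
By Theorem~\ref{thm-balance} it suffices to consider a binary circuit of
logarithmic depth. We add an input gate with value $\theta-1$ and apply
Lemma~\ref{lem-group}. Let $n$ bound the length of the resulting circuit, whose
depth is $h\in\cO(k/\log k)$. Let $\mathcal{Y}$ be the set of differences of the
values of two gates.

Fix $p$. To compute $E_v(t)$ for an inner gate $v$, we first select a term. For
this we process the $\max$-nodes of the tree $T_v$ from the proof of
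Lemma~\ref{lem-group} bottom-up. At each of them, the earlier choices express
both arguments as sums of at most $k$ children of $v$. We compare these sums by
finding $t^*$ with binary search, where $D$ is computed recursively from
\eqref{eq-D}. Afterwards we apply \eqref{eq-E}. If $p$ is good for all
$y\in\mathcal{Y}$, then Lemma~\ref{lem-sign} and induction show that all
comparisons are correct.

For every $p$, one call makes $k^{\cO(1)}$ recursive calls to children of $v$.
So the running time is $k^{\cO(h)}n^{\cO(1)}=n^{\cO(1)}$. The local variables of
a call have $\cO(k)$ bits and are kept on the stack during recursive calls.
Finally, we compare the output gate with $\theta-1$ in the same way and take a
majority vote over the first $n^5$ primes (Lemma~\ref{lem-primes}).
\end{proof}

The stack of this algorithm holds a position $t$ on every level. To save space,
we will keep these positions in registers that are shared by all levels.

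\subsection{Solving triangular systems in shared registers}

Let $\F=\F_P$ for a prime $P$. A \emph{block} is a tuple of $g$ variables, and a
\emph{register} holds a vector from $\F^g$. Let $r+1$ be a power of two. A
\emph{$\Delta$-triangular system} consists of polynomial maps
$F_j(z_1,\ldots,z_{j-1})$ into $\F^g$ for $1\le j\le r+1$, where the $z_a$ are
blocks and $\Delta \geq 2$, such that
\begin{equation}\label{eq-degree}
\text{every coordinate of $F_j$ has degree at most $\Delta^{j-a}$ in the block
$z_a$.}
\end{equation}
Its \emph{solution} is given by $y_j=F_j(y_1,\ldots,y_{j-1})$, and its
\emph{result} is the last coordinate of $y_{r+1}$.

An \emph{evaluator} is a subroutine that returns a requested coordinate of
$F_j(z_1,\ldots,z_{j-1})$, where the arguments are the current contents of
specified registers. It may use all registers, but it has to restore them before
it returns.

\begin{lemma}\label{lem-triangular}
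Let $P>(2\Delta)^{r+1}$. Given an evaluator, the result of a $\Delta$-triangular
system can be computed with $r$ registers that have arbitrary initial contents
and are restored in the end. Apart from the registers and the space of the
evaluator, the algorithm uses $\cO(\log P+\log g)$ bits.
\end{lemma}

\begin{proof}
We split $\{1,\ldots,r+1\}$ recursively into halves. For an interval
$I=\{a,\ldots,b\}$ and arbitrary $z_1,\ldots,z_{a-1}\in\F^g$, let
$Y_I(z_1,\ldots,z_{a-1})=(y_a,\ldots,y_b)$ be defined by
$y_j=F_j(z_1,\ldots,z_{a-1},y_a,\ldots,y_{j-1})$. If $I$ has the left half $I'$
and the right half $I''$, then $Y_I(z)$ consists of $y'=Y_{I'}(z)$ followed by
$Y_{I''}(z,y')$.

Fix $z$ and a tuple $\tau$ of the same length as $y'$, and consider
\[
f(\mu)=Y_{I''}(z,y'+\mu\tau)
\]
as a polynomial map in one variable $\mu$. We claim that in this computation the
block with index $j\in I$ has degree at most $(2\Delta)^{j-a}$ in $\mu$. For
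$j\in I'$ the degree is at most $1$. For $j\in I''$, induction and
\eqref{eq-degree} bound it by
\[
\sum_{i=a}^{j-1}\Delta^{j-i}(2\Delta)^{i-a}<(2\Delta)^{j-a}.
\]
Hence $f$ has degree less than $M=(2\Delta)^{|I|}$. Its $M$-th finite difference
vanishes, that is,
\begin{equation}\label{eq-interpolation}
Y_{I''}(z,y')=f(0)=\sum_{\mu=1}^{M}(-1)^{\mu-1}\binom{M}{\mu}f(\mu).
\end{equation}

For every depth of the splitting at which the intervals $I$ have at least two
elements, we reserve a bank of $|I|/2$ registers. This makes $r$ registers in
total. We define a procedure $\Add(I,\gamma,T)$ that adds
$\gamma\,Y_I(z_1,\ldots,z_{a-1})$ to a list $T$ of $|I|$ target registers and
has no other net effect. The parameter $z_i$ is read from the bank of the unique
interval that contains $i$ in its left half and $I$ in its right half.

If $|I|=1$, the procedure calls the evaluator for each of the $g$ coordinates
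and adds $\gamma$ times the returned value to the target. Otherwise, let $X$ be
the bank for the depth of $I$, and let $T',T''$ be the halves of $T$. The
procedure calls $\Add(I',\gamma,T')$ and then executes the following steps for
$\mu=1,\ldots,M$:
\begin{enumerate}
\item $X:=\mu X$
\item $\Add(I',1,X)$
\item $\Add\big(I'',(-1)^{\mu-1}\binom{M}{\mu}\gamma,T''\big)$
\item $\Add(I',-1,X)$
\item $X:=\mu^{-1}X$
\end{enumerate}
Note that $\mu$ is invertible since $M<P$. A target bank belongs to an interval
that contains $I$ in its left half. Hence it is neither a parameter bank nor one
of the banks used as $X$ inside the call. If $X$ initially holds $\tau$, then by
induction it holds $y'+\mu\tau$ in step~3 and $\tau$ after step~5. Thus
\eqref{eq-interpolation} shows that the procedure is correct.

We start with $I=\{1,\ldots,r+1\}$ and $\gamma=1$. The target of this call is
not stored: additions to its last coordinate go to a variable that is initially
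$0$, and all other additions to it are discarded.

For every active call we store only the current step and $\mu$. This takes
$\cO(|I|\log\Delta)$ bits. As the lengths $|I|$ decrease geometrically, the
total is $\cO(r\log\Delta)\subseteq\cO(\log P)$. The interval, the target, the
locations of the parameters and the coefficient $\gamma$ are determined by this
information. They can be recomputed in space $\cO(\log P)$ when they are needed.
\end{proof}

\subsection{The search as a triangular system}

Let
\[
\lambda=\sqrt{k\log k},\qquad g=\lceil\sqrt{k/\log k}\,\rceil,\qquad B=k^g .
\]
Let $r$ be minimal such that $r+1$ is a power of two and $B^r\ge N+L+2$.
Moreover, let
\[
\Gamma=8kKQ^2,\qquad\Delta=(L+1)\,Q\,g\,k\,\Gamma,
\]
and let $P$ be the least prime larger than $(2\Delta)^{r+1}$. We have
$\Delta=k^{\cO(1)}$ and
\begin{equation}\label{eq-sizes}
r\in\cO(\sqrt{k/\log k}),\qquad \log B,\ \log P\in\cO(\lambda),\qquad
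B^r\le2^{\cO(k)} .
\end{equation}

We write positions with $r$ digits in base $B$. A digit $c\in[B]$ is encoded by
its base-$k$ representation $\enc(c)\in[k]^g\subseteq\F^g$. Let $\delta_c(z)$ be
the product of $g$ univariate Lagrange polynomials that is $1$ at $\enc(c)$ and
$0$ on the rest of $[k]^g$. Its degree is less than $gk$.

We extend $U$ and $R$ to polynomials over $\F$ by Lagrange interpolation and
keep their names. This is possible since $P>4kKQ+1$. Their degrees are at most
$2Q$ and $4kKQ$, and the product of these two bounds is $\Gamma$. Let $S$ and
$G$ be the polynomials of degree less than $Q$ that agree on $[Q]$ with the
indicator functions of $\{0,1,Q-1\}$ and $\{2,\ldots,Q/2-1\}$, respectively. All
these polynomials can be evaluated in space $\cO(\lambda)$.

As before, suppose that a term has been selected at every inner gate. For a gate
$w$, $0\le i\le r$ and $u\in\Z$, we define a polynomial
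$A_w^{i,u}(z_1,\ldots,z_i)$. It represents $E_w$ at a position whose first $i$
digits are supplied by the variables, shifted by $u$. For an input gate, let
\begin{equation}\label{eq-A-input}
A_w^{i,u}=\sum_{c_1,\ldots,c_i\in[B]}\delta_{c_1}(z_1)\cdots\delta_{c_i}(z_i)\;
E_w\Big(u+\sum_{a=1}^ic_aB^{r-a}\Big).
\end{equation}
For an inner gate with the selected term $(w_1,\ldots,w_s)$, let
\begin{align}
A_w^{0,u}&=R\Big(\sum_{l=1}^sU\big(A_{w_l}^{0,u},A_{w_l}^{0,u-1}\big)\Big),
\label{eq-A-zero}\\
A_w^{i,u}&=\sum_{c\in[B]}\delta_c(z_i)\;
R\Big(\sum_{l=1}^sU\big(A_{w_l}^{i-1,u_c},A_{w_l}^{i-1,u_c-1}\big)\Big)
\quad\text{for } i\ge1, \label{eq-A}
\end{align}
where $u_c=u+cB^{r-i}$. Thus every level of the circuit replaces one block of
variables by an explicit summation.

\begin{lemma}\label{lem-A}
For all $b_1,\ldots,b_i\in[B]$ we have
\[
A_w^{i,u}(\enc(b_1),\ldots,\enc(b_i))=E_w\Big(u+\sum_{a=1}^ib_aB^{r-a}\Big).
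\]
For $1\le a\le i$, the degree of $A_w^{i,u}$ in $z_a$ is at most
$gk\,\Gamma^{i-a}$.
\end{lemma}

\begin{proof}
We use induction on the height of $w$. For input gates both statements follow
from \eqref{eq-A-input}. For an inner gate, only the summand $c=b_i$ of
\eqref{eq-A} survives at the given point. So the first statement follows from
\eqref{eq-E}, and the same holds for $i=0$. The block $z_i$ occurs in
\eqref{eq-A} only in $\delta_c(z_i)$. For $a<i$, the degree in $z_a$ is at most
$\Gamma\cdot gk\,\Gamma^{i-1-a}$.
\end{proof}

Let $y=\sum_{l=1}^s\varepsilon_l\val(w_l)$ be the difference of the values of
two terms. In analogy to \eqref{eq-D} we put
\begin{equation}\label{eq-D-poly}
D^{i,u}=R\Big(\sum_{l=1}^s\varepsilon_l\,
U\big(A_{w_l}^{i,u},A_{w_l}^{i,u-1}\big)\Big).
\end{equation}
The \emph{search system} for the two terms consists of the maps
\begin{align}
F_j&=\sum_{c=1}^{B-1}\Big(1-\prod_{e=0}^{L}S\big(D^{j-1,\,cB^{r-j}+e}\big)\Big)
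\big(\enc(c)-\enc(c-1)\big)\quad\text{for } 1\le j\le r,\label{eq-F}\\
F_{r+1}&=G(D^{r,0})\cdot(1,\ldots,1).\label{eq-F-last}
\end{align}

\begin{lemma}\label{lem-system}
For every prime $p$ and every selection of terms, the search system is
$\Delta$-triangular. Suppose that $p$ is good for $y$, and that the selected
terms have maximal value at the gates $w_l$ and below them. Then the result of
the system is $1$ if $y>0$ and $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-A}, the polynomial $D^{j-1,u}$ has degree at most
$gk\,\Gamma^{j-a}$ in $z_a$. Hence $F_j$ has degree at most
$(L+1)Qgk\,\Gamma^{j-a}\le\Delta^{j-a}$ in $z_a$.

Under the additional assumptions, Lemma~\ref{lem-sign} applies to the numbers
$D(t)$ from \eqref{eq-D}. As $t^*<B^r$, we can write
$t^*=\sum_{a=1}^rb_aB^{r-a}$ with $b_a\in[B]$. We show by induction on $j\le r$
that the solution satisfies $y_j=\enc(b_j)$.

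Substitute $\enc(b_1),\ldots,\enc(b_{j-1})$ into \eqref{eq-F}. By
Lemma~\ref{lem-A}, the product over $e$ is $1$ if the position
\[
\sum_{a<j}b_aB^{r-a}+cB^{r-j}
\]
is quiet, and $0$ otherwise. This position is positive. By
Lemma~\ref{lem-sign}(i) it is therefore quiet if and only if it exceeds $t^*$,
that is, if and only if $c>b_j$. So the sum telescopes to
$\enc(b_j)-\enc(0)=\enc(b_j)$.

Consequently, the result of the system is $G(D(t^*))$, and
Lemma~\ref{lem-sign}(ii) concludes the proof.
\end{proof}

\subsection{The algorithm}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
Fix one of the first $n^5$ primes $p$. We allocate $r$ registers, which are
initially zero and are shared by the following three mutually recursive
procedures.
\begin{itemize}
\item $\Best(v)$ selects a term of the inner gate $v$. It starts with the first
term and runs through the others. It replaces the current term whenever
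$\Greater$ reports that the new one has a larger value.
\item $\Greater$ receives two terms of a gate $v$. It runs the algorithm from
Lemma~\ref{lem-triangular} on their search system and reports whether the result
is $1$. The evaluator computes the requested coordinate of $F_j$ from
\eqref{eq-D-poly}--\eqref{eq-F-last} by nested loops, calling $\Eval$ for
children of $v$.
\item $\Eval(w,i,u)$ returns the value of $A_w^{i,u}$ at the current contents of
the parameter registers. For an input gate it uses \eqref{eq-A-input}. For an
inner gate it calls $\Best(w)$ and then evaluates \eqref{eq-A-zero} or
\eqref{eq-A} by nested loops, calling $\Eval$ for children of $w$.
\end{itemize}

\begin{claim}\label{claim-correct}
Each procedure terminates and restores all registers. The term returned by
$\Best(v)$ depends only on the circuit, $p$ and $v$. If $p$ is good for all
differences of the values of two terms, then it is the first term of $v$ with
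maximal value.
\end{claim}

\begin{claimproof}
We use induction on the height. Suppose that the claim holds for all gates of
smaller height than $v$. Then $\Best$ defines a fixed selection at these gates,
which does not depend on the contents of the registers. This selection fixes the
polynomials $A_w^{i,u}$ for the children $w$ of $v$.

A call of $\Eval$ for such a child changes the registers only inside calls of
$\Best$, and these restore them. So whenever it reads a parameter register, it
finds the content from the beginning of the call. Hence it returns the correct
value of $A_w^{i,u}$, and $\Greater$ has a valid evaluator for a fixed
$\Delta$-triangular system. By Lemma~\ref{lem-triangular}, $\Greater$ restores
the registers, and its answer does not depend on them. For a good prime the
answer is correct by Lemma~\ref{lem-system}. This proves the claim for
$\Best(v)$, and thereby also for calls of $\Eval$ at $v$.
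\end{claimproof}

\begin{claim}\label{claim-space}
$\Best(v)$ can be implemented in space $\cO(h(\kappa+\lambda)+rg\lambda+k)$.
\end{claim}

\begin{claimproof}
The active calls follow a path in the circuit. For each gate on this path there
is at most one active call of each of the three procedures. During a recursive
call they retain the following information.
\begin{itemize}
\item $\Best$ retains two indices of terms.
\item $\Greater$ retains the $\cO(\log P+\log g)$ bits from
Lemma~\ref{lem-triangular}. It also retains the counters $c,e,l$, three partial
sums or products in $\F$, the first argument of $U$, and a bit that tells which
argument of $U$ is being computed.
\item $\Eval$ retains $i$, the index of the selected term, the counters $c,l$,
two partial sums in $\F$, the first argument of $U$, and again one bit.
\end{itemize}
By \eqref{eq-sizes}, this amounts to $\cO(\kappa+\lambda)$ bits per gate.

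Gate names and offsets $u$ are not stored on the stack. The current gate is
found by following the stored terms and counters $l$ from the initial gate. The
most recent call of $\Greater$ determines the parameter registers and an initial
offset. Every later call of $\Eval$ adds its summand $cB^{r-i}$ (if $i\geq1$) to
the offset, and subtracts $1$ if it is computing the second argument of $U$. All
offsets have absolute value at most $2^{\cO(k)}$. So this information can be
recovered from the stack in space $\cO(k)$.

By \eqref{eq-sizes}, the sum \eqref{eq-A-input} can also be evaluated in space
$\cO(k)$. None of these computations contains a recursive call, so they can all
use the same work space. Finally, the registers occupy
$\cO(rg\log P)\subseteq\cO(rg\lambda)$ bits.
\end{claimproof}

By \eqref{eq-sizes} we have $rg\lambda\in\cO(k^{3/2}/\sqrt{\log k})$, so the
bound in Claim~\ref{claim-space} is the one stated in the theorem.

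There are at most $n^2$ differences of the values of two terms, and their
absolute values are less than $2^N$. By Lemma~\ref{lem-primes} and
Claim~\ref{claim-correct}, a majority vote over the first $n^5$ primes therefore
finds the first maximal term of any given gate. The vote needs $\cO(k)$ further
bits.

These terms define a parse tree of the output gate whose leaves sum to the value
of the circuit. It has at most $k^h$ leaves, and a leaf is specified by
$\cO(h\log k)$ bits. We add the leaf labels column by column in two's
complement, recomputing the selected terms whenever they are needed. The carry
has $\cO(h\log k)$ bits as well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We apply Theorem~\ref{thm-balance} and Lemma~\ref{lem-group}. The resulting
circuit has polynomial length and satisfies the assumptions of
Theorem~\ref{thm-general} with $h\in\cO(\log n/\log\log n)$ and
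$\kappa=\sqrt{\log n}$.
\end{proof}

\section{Optimization problems with binary weights}\label{sec-opt}

Elberfeld, Jakoby and Tantau \cite{EJT10} proved a logspace version of
Courcelle's theorem. It covers optimization problems with unary weights. We now
consider binary weights. Fix a number $\tau$ and a formula $\phi(X)$ of monadic
second-order logic (MSO) over a finite relational signature.
\begin{itemize}
\item Input: a structure of tree-width at most $\tau$, and a binary encoded
integer weight for each of its elements.
\item Output: the maximal total weight of a set $X$ that satisfies $\phi$, or
$-\infty$ if there is no such set.
\end{itemize}

\begin{theorem}\label{thm-mso}
For all $\tau$ and $\phi$, this problem can be solved in space
$\cO(\log^{3/2}n/\sqrt{\log\log n})$. The corresponding threshold problem
belongs to $\LogDCFL$.
\end{theorem}

\begin{proof}
By \cite{EJT10}, one can compute in logspace a tree decomposition of bounded
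width whose tree is binary and has depth $\cO(\log n)$. We assign every element
to the highest node whose bag contains it.

We use the standard translation of MSO formulas into tree automata
\cite{ALS91,EJT10}. It yields a fixed deterministic bottom-up tree automaton and
a logspace computable labelling of the tree over a fixed alphabet. At every
node, the automaton reads the label and the information which of the assigned
elements belong to $X$. It accepts if and only if $X$ satisfies $\phi$.

For a node $x$ and a state $q$, consider the choices of elements assigned to the
subtree of $x$ that lead to the state $q$ at $x$. Let $W(x,q)$ be the maximal
weight of such a choice, or $-\infty$ if there is none. Then $W(x,q)$ is a
maximum of boundedly many sums. Each sum consists of one value $W(x',q')$ for
every child $x'$ of $x$ and boundedly many weights. Thus the optimum is the
value of a logspace computable binary circuit of depth $\cO(\log n)$, and we can
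apply Theorems~\ref{thm-main} and~\ref{thm-dcfl}.
\end{proof}

Minimization is obtained by negating the weights, and edge weights are handled
by passing to the incidence structure. In particular, Theorem~\ref{thm-mso}
covers shortest paths with non-negative binary weights in directed graphs of
bounded tree-width. The next result allows a growing width.

\begin{theorem}\label{thm-matrix}
The product of a sequence of $(w\times w)$-matrices over
$(\Z\cup\{-\infty\},\max,+)$ with binary encoded entries and total length $n$
can be computed in space
\[
\cO\big(\log n\,(\log w+\sqrt{\log n\log\log n})\big).
\]
The same bound holds for longest and shortest paths in layered directed graphs
with at most $w$ vertices per layer.
\end{theorem}

\begin{proof}
We multiply the matrices along a balanced binary tree. Every entry of a product
of two matrices is a maximum of $w$ terms of length two. Hence
Theorem~\ref{thm-general} applies with $h=\lceil\log n\rceil$ and
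$\kappa=\lceil\log w\rceil$. For a layered graph, one multiplies the weight
matrices of consecutive layers.
\end{proof}

For $w\ge2^{\sqrt{\log n\log\log n}}$ this bound is $\cO(\log n\log w)$. This is
the space that Savitch's method \cite{Savitch70} uses for unweighted
reachability in the same graphs.

Finally, circuits of logarithmic depth may also contain subtractions.

\begin{corollary}
Circuits of depth $\cO(\log n)$ with binary encoded integer inputs and gates
$+$, $-$, $\max$ and $\min$ of fan-in two can be evaluated in space
$\cO(\log^{3/2}n/\sqrt{\log\log n})$.
\end{corollary}

\begin{proof}
Since $\min(a,b)=a+b-\max(a,b)$, we can eliminate $\min$. We represent every
value $a$ as a difference $a^+-a^-$, where $a^-=0$ for inputs. Sums and
differences are then computed with additions only, and
\[
\max(a,b)=\max(a^++b^-,\,b^++a^-)-(a^-+b^-).
\]
The depth grows by a constant factor. We apply Theorem~\ref{thm-main} to both
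components of the output and subtract.
\end{proof}

\section{Open problems}

\subparagraph{Logarithmic space.}
We do not know whether max-plus expressions with binary constants can be
evaluated in logspace, or even in nondeterministic logspace. The exponent $3/2$
results from a trade-off. With $r$ digits per position, every level of the
circuit needs about $(\log n)/r$ bits to enumerate a digit and about
$r\log\log n$ bits for interpolation. Solving the search system with fewer
retained bits, in such a way that $r$ can be increased polynomially, would lower
the exponent.

\subparagraph{Shortest paths in general graphs.}
For $w=n^{\Omega(1)}$, Theorem~\ref{thm-matrix} only gives space
$\cO(\log^2n)$. A better deterministic bound would improve on Savitch's theorem.
It remains open whether shortest paths with binary weights can be decided in
nondeterministic logspace or in $\mathsf{LogCFL}$.

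\subparagraph{Multiplication.}
Lemma~\ref{lem-add} depends on the additivity of $\varphi_t$. Can circuits of
logarithmic depth with the gates $+$, $\times$ and $\max$ be evaluated in space
$\cO(\log^{2-\varepsilon}n)$ for some $\varepsilon>0$?

\end{document}
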